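\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[2][]{\|{#2}\|_{#1}}
\newcommand{\conv}{\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Wiener's Lemma for Convolution Dominated Operators]{On Wiener's Lemma for Convolution Dominated Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the locally compact groups $G$ for which the algebra $CD(G)$ of all convolution dominated operators is inverse-closed in $B(L^2(G))$. The condition is that for any probability densities $a_1,\dots,a_m$ and any $\eps>0$ there is a probability density $u$ with
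\[
a_j\conv u\leq(1+\eps)\,u,\qquad j=1,\dots,m.
\]
It is also equivalent to the inverse-closedness of the regular subalgebra $CD_{reg}(G)$, and to the symmetry of all twisted $L^1$-algebras $L^1(G,\cA,T)$ with $C^*$-coefficients.

Every $FC^-$-hypercentral group satisfies the condition, in particular every compactly generated group of polynomial growth. Among Lie groups, discrete ones included, no other group does.

An example shows that among totally disconnected groups there are others.
\end{abstract}

\maketitle

\section{Introduction}

By Wiener's lemma \cite{Wi}, an element of $l^1(\ZZ)$ which is invertible as a convolution operator on $l^2(\ZZ)$ has its inverse in $l^1(\ZZ)$. Translation invariance is not needed for this: a summable bound on the diagonals of a matrix over $\ZZ$ is enough to give such a bound for the inverse matrix, see Baskakov \cite{Bas}.

The corresponding question makes sense on every locally compact group $G$. An operator $A$ on $L^2(G)$ is \emph{dominated} by a function $0\le a\in L^1(G)$ if
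\begin{equation}\label{eq:dom}
|A\xi|\leq a\conv|\xi|\qquad\text{for all }\xi\in L^2(G).
\end{equation}
With the infimum of $\norm[1]{a}$ as norm, these operators form a Banach $*$-algebra $CD(G)$. We call an algebra $\cB$ of Hilbert space operators \emph{inverse-closed} if $\CC1+\cB$ contains the inverse of each of its elements which is invertible as an operator. For which $G$ is $CD(G)$ inverse-closed?

Kurbatov \cite{Ku} proved this for abelian groups. Fendler, Gr\"ochenig and Leinert \cite{FGL} proved it for discrete groups which are amenable and rigidly symmetric. Here a Banach $*$-algebra is \emph{symmetric} if all elements $b^*b$ have nonnegative spectrum, and $G$ is \emph{rigidly symmetric} if $L^1(G)\hat\otimes\cA$ is symmetric for all $C^*$-algebras $\cA$. Nilpotent groups are rigidly symmetric by a theorem of Poguntke \cite{Po}.

For non-discrete groups Fendler and Leinert considered the closed subalgebra $CD_{reg}(G)$ spanned by the operators $\lambda(a)D^m$. Here $\lambda(a)$ is left convolution by $a\in L^1(G)$, and $D^m$ is multiplication by a function $m$ in the algebra $Ruc(G)$ of bounded right uniformly continuous functions. Their main result is the following; see also Belti\c{t}\u{a} and Belti\c{t}\u{a} \cite{BB}.

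\begin{thm}[{\cite[Theorem 4.3]{FL}}]\label{thm:FL}
If $G$ is amenable, and rigidly symmetric when given the discrete topology, then $CD_{reg}(G)$ is inverse-closed.
\end{thm}

They also showed that the conclusion fails for the $ax+b$ group. In \cite{FL2} they treated the full algebra $CD(G)$ for groups with relatively compact commutator subgroup, and for groups with an amenable, rigidly symmetric lattice which normalises a relatively compact fundamental neighbourhood of the identity. These groups have a compact invariant neighbourhood, so the real Heisenberg group and the Euclidean motion groups are not among them.

More is known about the subalgebra $L^1(G)$. It is symmetric for compact extensions of nilpotent groups (Ludwig \cite{Lu}) and for compactly generated groups of polynomial growth (Losert \cite{Lo2}). Its symmetry implies amenability (Samei and Wiersma \cite{SW}). Recently Omland \cite{Om} has shown that for discrete $G$ it is symmetric exactly if $G$ is FC-hypercentral.

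We give a condition which is necessary and sufficient on every locally compact group.

\begin{defi}
\begin{itemize}
\item[(i)] $G$ has the \emph{pointwise Reiter property} (PR) if for every finite set $F\subset L^1(G)$ of probability densities and every $\eps>0$ there is a probability density $u$ with $a\conv u\leq(1+\eps)u$ for all $a\in F$.
\item[(ii)] $G$ is \emph{$FC^-$-hypercentral} if every non-trivial Hausdorff quotient of $G$ has a relatively compact conjugacy class other than $\{e\}$. Equivalently, the upper $FC^-$-central series \cite[Definition 1.10]{Lo4} reaches $G$.
\end{itemize}
\end{defi}

If one asks only for $\norm[1]{a\conv u-u}\leq\eps$ in (i), one obtains amenability. Pointwise almost invariance under translations was used by Jenkins \cite{Je} for groups of subexponential growth. In (PR) it is essential that the densities need not have compact support.

\begin{thm}\label{thm:A}
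For every locally compact group $G$ the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has {\rm(PR)}.
\item[(b)] $CD(G)$ is inverse-closed in $B(L^2(G))$.
\item[(c)] $CD_{reg}(G)$ is inverse-closed in $B(L^2(G))$.
\item[(d)] The twisted $L^1$-algebra $L^1(G,\cA,T)$ is symmetric for every strongly continuous action $T$ of $G$ on a $C^*$-algebra $\cA$.
\item[(e)] $CD_{reg}(G)$ is symmetric.
\end{itemize}
\end{thm}

In particular Theorem \ref{thm:FL} holds for the full algebra. The next theorem describes which groups have (PR). Let $G_0$ be the identity component of $G$. Let $\cS$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups.

\begin{thm}\label{thm:B}
Every $FC^-$-hypercentral group has {\rm(PR)}. Conversely, a group $G$ with {\rm(PR)} has subexponential growth, and it is $FC^-$-hypercentral in each of the following cases.
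\begin{itemize}
\item[(i)] $G/G_0$ has a compact open normal subgroup. This includes all Lie groups, with any number of components, and all almost connected groups.
\item[(ii)] $G$ is compactly generated, and no quotient of a closed subgroup of $G$ is a group of subexponential growth in $\cS$.
\end{itemize}
\end{thm}

Compact extensions of nilpotent groups are $FC^-$-hypercentral. A compactly generated group is $FC^-$-hypercentral if and only if it has polynomial growth, by \cite[Theorem 1]{Lo2} and \cite[Theorem 1.12]{Lo4}. Hence:

\begin{cor}\label{cor:poly}
Let $G$ be compactly generated. If $G$ has polynomial growth, then $CD(G)$ is inverse-closed and $G$ is rigidly symmetric. If $G$ is a Lie group, almost connected, or solvable, then $CD(G)$ is inverse-closed only if $G$ has polynomial growth.
\end{cor}

One might expect (PR) to be equivalent to $FC^-$-hypercentrality in general. We disprove this in Section \ref{sec:example}. We do not know whether the condition on subquotients can be dropped from (ii). As far as we are aware it excludes no known group, since no amenable group in $\cS$ is known; see \cite{CRW}.

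The proofs proceed as follows.
\begin{itemize}
\item[(i)] We express (PR) by a growth rate $\gamma(F)$, in which densities take the place of generators.
\item[(ii)] We bound the spectral radius in $CD(G)$ by such growth rates. For the converse we obtain $u$ from the resolvent of one positive operator in $CD_{reg}(G)$.
\item[(iii)] As in \cite{FGL,FL}, Hulanicki's lemma leads from spectral radii to spectra.
\item[(iv)] We show that $\gamma$ does not change on passing to certain quotients, and apply Zorn's lemma.
\end{itemize}

\section{Convolution Growth}

We use left Haar measure, with modular function $\Delta$. We write $L^1_+$ and $C_c^+$ for the nonnegative functions in $L^1(G)$ and $C_c(G)$. Inequalities between functions are meant almost everywhere. The point mass at $s$ is $\delta_s$, so that $\delta_s\conv f(x)=f(s^{-1}x)$.

For a finite non-empty set $F\subset L^1_+$ and $u\geq0$ put
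\[
M_Fu=\max_{a\in F}\,a\conv u,\qquad F^{[1]}=\max_{a\in F}a,\qquad F^{[n+1]}=M_FF^{[n]},
\]
the maxima being pointwise. The map $M_F$ is monotone, and by induction
\begin{equation}\label{eq:iter}
M_F^nu\leq F^{[n]}\conv u .
\end{equation}
In particular $F^{[n+m]}\leq F^{[n]}\conv F^{[m]}$, so we may define
\[
\gamma(F)=\lim_n\norm[1]{F^{[n]}}^{1/n}=\inf_n\norm[1]{F^{[n]}}^{1/n}.
\]
If $G$ is discrete and $F=\{\delta_s:s\in S\}$, then $F^{[n]}$ is the indicator function of $S^n$.

\begin{lem}\label{lem:gamma}
$\gamma(F)$ is the infimum of those $t>0$ for which some non-zero $u\in L^1_+$ satisfies $M_Fu\leq tu$. Hence $G$ has {\rm(PR)} if and only if
\begin{equation}\label{eq:PR}
\gamma(F)\leq\max_{a\in F}\norm[1]{a}\qquad\text{for all finite }F\subset L^1_+.
\end{equation}
\end{lem}

\begin{proof}
We may assume $F\neq\{0\}$. For $t>\gamma(F)$ take $u=\sum_{n\geq1}t^{-n}F^{[n]}$.

Conversely let $M_Fu\leq tu$, $u\neq0$, and $\eps>0$. Write $F^{[1]}\leq c+d$ with $c\in C_c^+$, $d\in L^1_+$ and $\norm[1]{d}<\eps$. The integrable function
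\[
v=\sum_{n\geq0}\eps^{-n}d^{\conv n}\conv F^{[1]}
\]
satisfies $v\geq F^{[1]}$ and $d\conv v\leq\eps v$. Take a compact set $Q$ with $\int_Qu>0$. If $\psi\in C_c^+$ is large enough on $Q^{-1}\operatorname{supp}c$, then $c\leq\eps\,u\conv\psi$. For $w=v+u\conv\psi\conv v$ and $a\in F$ we get
\[
a\conv w\leq c\conv v+d\conv v+t\,u\conv\psi\conv v\leq(t+\eps)w .
\]
Thus $F^{[n]}\leq(t+\eps)^{n-1}w$, and $\gamma(F)\leq t+\eps$. The last assertion follows by normalising the elements of $F$.
\end{proof}

By \eqref{eq:PR}, property (PR) passes to open subgroups. It passes to quotients, since densities can be lifted and $u$ can be pushed forward.

\begin{lem}\label{lem:cover}
Let $c\in C_c^+$ and let $S\subset G$ be compact. There are finitely many $c_j\in C_c^+$ with $\norm[1]{c_j}\leq2\norm[1]{c}$ such that each translate $\delta_s\conv c$, $s\in S$, is everywhere majorised by one of them.
\end{lem}

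\begin{proof}
By uniform continuity, $\tilde c=\sup_{v\in V}\delta_v\conv c$ has norm at most $2\norm[1]{c}$ for a small compact neighbourhood $V$ of $e$. Cover $S$ by finitely many sets $s_jV$ and put $c_j=\delta_{s_j}\conv\tilde c$.
\end{proof}

A group has \emph{subexponential growth} if $|S^n|^{1/n}\to1$ for every compact neighbourhood $S$ of $e$. This passes to closed subgroups and quotients, and it implies amenability \cite{Gu}. Comparing volumes, one also sees that for each neighbourhood $V$ of $e$, a subset of $S^n$ whose distinct elements satisfy $x^{-1}y\notin V$ has at most $e^{o(n)}$ elements.

\begin{prop}\label{prop:growth}
A group with {\rm(PR)} has subexponential growth.
\end{prop}

\begin{proof}
Let $c\in C_c^+$ have integral $1$ and support $V$. Apply Lemma \ref{lem:cover} to $c$ and $V^{-1}S$, and choose a probability density $u$ with $c_j\conv u\leq3u$ for all $j$. The continuous density $w=c\conv u$ satisfies $\delta_{v^{-1}s}\conv w\leq3u$, that is $\delta_s\conv w\leq3\,\delta_v\conv u$, for $s\in S$ and $v\in V$. Integration against $c(v)\,dv$ gives $\delta_s\conv w\leq3w$.

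Choose $x$ with $w(x)>0$. Then $w\geq3^{-n}w(x)$ on $S^nx$, so $|S^n|=O(3^n)$. Applying this to $S^k$ we get $\limsup|S^n|^{1/n}\leq3^{1/k}$ for every $k$.
\end{proof}

\section{Convolution Dominated Operators}

Let $\cH$ be a Hilbert space. For $\xi\in L^2(G,\cH)$ write $|\xi|(x)=\norm{\xi(x)}$. Then \eqref{eq:dom} defines a Banach $*$-algebra $CD(G,\cH)$ of operators on $L^2(G,\cH)$; the proof of \cite[Proposition 2.2]{FL} applies without change.

Let $\norm[2]{A}$ be the operator norm. Let $\norm[\infty]{A}$ be the least constant $K$ such that $\norm[\infty]{A\xi}\leq K\norm[\infty]{\xi}$ for all bounded $\xi\in L^2(G,\cH)$. Both norms are submultiplicative and at most $\norm[CD]{A}$. We denote the three spectral radii $\lim\norm{A^n}^{1/n}$ by $r_2(A)$, $r_\infty(A)$ and $r_{CD}(A)$.

\begin{defi}
A closed $*$-subalgebra $\cB$ of $CD(G,\cH)$ is \emph{admissible} if for all $A\in\cB$ and $\eps>0$ there is $C\in\cB$ with $\norm[CD]{A-C}<\eps$ which is dominated by some $c\in C_c^+$ with $\norm[1]{c}\leq\norm[CD]{A}+\eps$.
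\end{defi}

The algebra $CD(G)$ is admissible. Indeed, an operator $A$ dominated by $a$ has an integral kernel bounded in modulus by $a(xy^{-1})\Delta(y^{-1})$, and every such kernel defines an operator dominated by $a$. This is a special case of a theorem of Schep; see \cite[Proposition 2.3 and the remarks after it]{FL}. Take $c\in C_c^+$ close to $a$ in $L^1(G)$ and multiply the kernel by $\min(1,c/a)(xy^{-1})$. The resulting operator $C$ is dominated by $c$, and $A-C$ is dominated by $|a-c|$.

\begin{prop}\label{prop:radius}
Let $G$ have {\rm(PR)} and let $\cB$ be admissible. Then $r_{CD}(A)=r_2(A)$ for all $A\in\cB$.
\end{prop}

\begin{proof}
Fix $m\geq1$ and $\eps>0$. Approximating $A^m$ and $A$, we find operators $B$ and $C$ with these properties:
\begin{itemize}
\item $B$ is dominated by a function with compact support $S$, and $\norm[CD]{A^m-B}<\eps$;
\item $C$ is dominated by some $c\in C_c^+$ with $\norm[1]{c}\leq\norm[CD]{A}+\eps$;
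\item $A^{m+1}-BC$ and $A^{m+1}-CB$ are dominated by some $d$ with $\norm[1]{d}<\eps$.
\end{itemize}
For every open set $Y$ we then have
\begin{equation}\label{eq:local}
1_Y\,B\xi=1_Y\,B(1_{S^{-1}Y}\,\xi).
\end{equation}

\emph{Step 1: $r_{CD}(A)\leq r_\infty(A)$.}
Let $V$ be a symmetric, open, relatively compact neighbourhood of $e$. Apply Lemma \ref{lem:cover} to $c$ and the closure of $V^2S$. If $x\in Y=Vx_0$, then $S^{-1}Y\subset(V^2S)^{-1}x$. So \eqref{eq:local} gives, for almost all $x\in Y$,
\[
|BC\xi|(x)\leq\norm[\infty]{B}\sup_{S^{-1}Y}\,c\conv|\xi|\leq\norm[\infty]{B}\max_j\,c_j\conv|\xi|(x).
\]
As $x_0$ is arbitrary, $|A^{m+1}\xi|\leq M_F|\xi|$ for the finite set $F=\{\norm[\infty]{B}\,c_j+d\}_j$. By \eqref{eq:iter}, $A^{(m+1)n}$ is dominated by $F^{[n]}$. Hence \eqref{eq:PR} yields
\[
r_{CD}(A)^{m+1}\leq\gamma(F)\leq2\norm[\infty]{B}\norm[1]{c}+\eps .
\]
Letting $\eps\to0$ we obtain $r_{CD}(A)^{m+1}\leq2\norm[\infty]{A^m}\norm[CD]{A}$. Now take $m$-th roots and let $m\to\infty$.

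\emph{Step 2: $r_\infty(A)\leq r_2(A)$.}
Let $v\geq0$ be continuous and put $\tilde v(x)=\sup_{s\in S}v(sx)$. For $Y=\{v>t\}$ we have $S^{-1}Y=\{\tilde v>t\}$. Take squared $L^2$-norms in \eqref{eq:local} and integrate over $t>0$. This gives
\begin{equation}\label{eq:weight}
\int|B\xi|^2\,v\leq\norm[2]{B}^2\int|\xi|^2\,\tilde v .
\end{equation}
By the Cauchy--Schwarz inequality
\[
|A^{m+1}\xi|^2\leq2\norm[1]{c}\;c\conv|B\xi|^2+2\norm[1]{d}\;d\conv|\xi|^2 .
\]
We integrate this against $w\in L^1_+$ and use $\int(c\conv f)w=\int f\,(c^*\conv w)$, where $c^*(x)=c(x^{-1})\Delta(x^{-1})$. Let $c'_j$ be given by Lemma \ref{lem:cover} for $c^*$ and $S^{-1}$. The continuous function $v=c^*\conv w$ satisfies $\tilde v\leq\max_jc'_j\conv w$. Thus \eqref{eq:weight} shows
\[
\int|A^{m+1}\xi|^2\,w\leq\int|\xi|^2\,M_Ew,\qquad E=\{2\norm[1]{c}\norm[2]{B}^2\,c'_j+2\norm[1]{d}\,d^*\}_j .
\]
Since $M_Ew$ is again in $L^1_+$, we may iterate. For bounded $\xi$ we get from \eqref{eq:iter}
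\[
\int|A^{(m+1)n}\xi|^2\,w\leq\norm[\infty]{\xi}^2\,\norm[1]{E^{[n]}}\,\norm[1]{w}.
\]
As $w$ is arbitrary, $\norm[\infty]{A^{(m+1)n}}^2\leq\norm[1]{E^{[n]}}$. Therefore
\[
r_\infty(A)^{2(m+1)}\leq\gamma(E)\leq4\norm[1]{c}^2\norm[2]{B}^2+2\eps^2 ,
\]
and we conclude as in Step 1. The inequality $r_2(A)\leq r_{CD}(A)$ is trivial.
\end{proof}

For the converse we recall \cite[Proposition 2.8]{FL}. Let $T$ be left translation on $Ruc(G)$. Then
\[
R(f)=\int_G\lambda(y)D^{f(y)}\,dy
\]
defines an isometric $*$-isomorphism of $L^1(G,Ruc(G),T)$ onto $CD_{reg}(G)$.

\begin{lem}\label{lem:reg}
If $b,b'\in L^1(G)$ and $m$ is a bounded Borel function, then $\lambda(b)D^m\lambda(b')\in CD_{reg}(G)$.
\end{lem}

\begin{proof}
By continuity we may assume $b,b'\in C_c(G)$. A change of variables shows that the operator is $R(f)$, where
\[
f(y)(x)=\int_Gk_y(z)\,m(zx)\,dz,\qquad k_y(z)=b(yz^{-1})\Delta(z^{-1})b'(z).
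\]
Each $f(y)$ lies in $L^1(G)\conv L^\infty(G)\subset Ruc(G)$. The map $y\mapsto k_y\in L^1(G)$ is continuous with compact support, so $f\in C_c(G,Ruc(G))$.
\end{proof}

The next proof interpolates spectral radii, a device which is also used in \cite{Ba,SW}.

\begin{prop}\label{prop:converse}
If $r_{CD}(A)=r_2(A)$ for all $A\in CD_{reg}(G)$, then $G$ has {\rm(PR)}.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_m\in L^1_+$ have norm less than $1$. It suffices to find a non-zero $u\in L^1_+$ with $a_j\conv u\leq u$ for all $j$.

Apply the factorisation theorem \cite[32.22]{HR} to the left $L^1(G)$-module $L^1(G)^m$. It gives $a_j=b\conv b_j$, with $\norm[1]{b}\leq1$ and $b_j$ arbitrarily close to $a_j$. Passing to absolute values we obtain $b,b_j\in L^1_+$ with
\[
a_j\leq b\conv b_j,\qquad\norm[1]{b}\leq1,\qquad q:=\max_j\norm[1]{b_j}<1 .
\]
Fix a non-zero $\varphi\in C_c^+$. By the contraction principle there is a bounded continuous $u\geq0$ with
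\[
u=\varphi+b\conv\max_j\,(b_j\conv u).
\]
Clearly $u\neq0$ and $a_j\conv u\leq u$. It remains to show that $u$ is integrable.

Partition $G$ into Borel sets $Y_j$ such that on $Y_j$ the maximum is attained at the index $j$, and put
\[
A=\sum_j\lambda(b)\,D^{1_{Y_j}}\,\lambda(b_j).
\]
By Lemma \ref{lem:reg}, $A\in CD_{reg}(G)$. The same formula defines a positive operator on bounded functions, with $A1\leq q$ and $u=\varphi+Au$. Hence $u=\sum_{n\geq0}A^n\varphi$.

For $\xi\in C_c(G)$ positivity gives $|A^n\xi|^2\leq(A^n1)\,A^n(|\xi|^2)\leq q^nA^n(|\xi|^2)$. Integrating, we get $\norm[2]{A^n}^2\leq q^n\norm[CD]{A^n}$. So
\[
r_{CD}(A)^2=r_2(A)^2\leq q\,r_{CD}(A),
\]
and $r_{CD}(A)\leq q<1$. Consequently $\norm[1]{u}\leq\sum_n\norm[CD]{A^n}\norm[1]{\varphi}<\infty$, where the term $n=0$ is read as $\norm[1]{\varphi}$.
\end{proof}

\section{Twisted $L^1$-algebras and Spectral Invariance}

Let $T$ be a strongly continuous action of $G$ on a $C^*$-algebra $\cA\subset B(\cH)$. We use the conventions of \cite{FL} for $L^1(G,\cA,T)$, namely
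\[
h\conv f(x)=\int_GT_y(h(xy))\,f(y^{-1})\,dy,\qquad f^*(x)=\Delta(x^{-1})\,T_{x^{-1}}(f(x^{-1}))^* .
\]
The regular $*$-representation of this algebra on $L^2(G,\cH)$ is
\[
\Lambda(f)\xi(x)=\int_GT_{x^{-1}y}(f(y))\,\xi(y^{-1}x)\,dy .
\]

\begin{lem}\label{lem:iso}
$\Lambda$ is an isometry of $L^1(G,\cA,T)$ onto an admissible subalgebra of $CD(G,\cH)$.
\end{lem}

\begin{proof}
$\Lambda(f)$ is dominated by $y\mapsto\norm{f(y)}$, and $C_c(G,\cA)$ is dense. So both assertions follow once we show $\norm[1]{f}\leq\norm[1]{a}$ whenever $f\in C_c(G,\cA)$ and $a$ dominates $\Lambda(f)$.

Take $\xi(x)=\varphi(x^{-1})\zeta$, with $\varphi\in C_c^+$ and a unit vector $\zeta\in\cH$. Both sides of \eqref{eq:dom} are then continuous. Evaluating at $e$ and varying $\zeta$ we get
\[
\Big\|\int_G\varphi(y)\,T_y(f(y))\,dy\Big\|\leq\int_Ga\varphi .
\]
Sum this over a partition of unity on the support of $f$. The right hand sides add up to at most $\norm[1]{a}$. Since $y\mapsto T_y(f(y))$ is uniformly continuous, the sum of the left hand sides tends to $\norm[1]{f}$ as the partition becomes fine.
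\end{proof}

We use Hulanicki's lemma \cite{Hu,Ba} in the following form. Let a Banach $*$-algebra $\cB$ be a $*$-subalgebra of the bounded operators on a Hilbert space. If the spectral radius in $\cB$ of each selfadjoint element equals its operator norm, then $\cB$ is inverse-closed, and hence symmetric.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (a). By Proposition \ref{prop:radius} we have $r_{CD}=r_2$ on $CD(G)$, and so on $CD_{reg}(G)$. By Lemma \ref{lem:iso} the same holds on $\Lambda(L^1(G,\cA,T))$. Hulanicki's lemma gives (b), (c) and (d). Taking $\cA=Ruc(G)$ shows that (d) implies (e).

Each of (b) and (c) implies $r_{CD}=r_2$ on $CD_{reg}(G)$, and hence (a) by Proposition \ref{prop:converse}.

Finally assume (e). The closed $*$-subalgebra $L^1(G)$ is then symmetric, so $G$ is amenable \cite{SW}. Now (c) follows by the argument of \cite[Section 4]{FL}. Namely, for amenable $G$ the largest $C^*$-norm on $CD_{reg}(G)$ is the operator norm on $L^2(G)$, by \cite[Proposition 4.1 and the proof of Corollary 4.2]{FL}. By Pt\'ak's theorem and symmetry, this norm equals the spectral radius on selfadjoint elements. So Hulanicki's lemma applies.
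\end{proof}

\section{Groups with the Pointwise Reiter Property}

Let $N$ be a closed normal subgroup of $G$, and let $P_N:L^1(G)\to L^1(G/N)$ be integration over the cosets. We use the following standard facts \cite[Chapter 3]{RS}. The map $P_N$ is an algebra homomorphism. It maps positive cone onto positive cone and preserves the norm there. Its kernel $J_N$ is the closed linear span of the functions $h-h\conv\delta_z$, with $h\in C_c(G)$ and $z\in N$.

By induction $(P_NF)^{[n]}\leq P_N(F^{[n]})$, so $\gamma(P_NF)\leq\gamma(F)$.

\begin{defi}
$N$ is \emph{negligible} in $G$ if $\gamma(P_NF)=\gamma(F)$ for all finite $F\subset L^1_+$.
\end{defi}

If $N$ is negligible and $G/N$ has (PR), then so has $G$. If $N$ is negligible in $G$ and $N'/N$ is negligible in $G/N$, then $N'$ is negligible in $G$. The next three lemmas are a counterpart for $\gamma$ of Zheng's theorem \cite{Zh} that FC-central extensions preserve subexponential growth. Induction along FC-central series also underlies \cite{Lu,Om}.

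Given $F$ and $N$, choose $b_n\in L^1_+$ with $P_Nb_n=(P_NF)^{[n]}$ for $n\geq1$, and put $b_0=\delta_e$. For $a\in F$ the function $P_N(b_{n+1}-a\conv b_n)$ is nonnegative, so it has a nonnegative lift. Hence there are real functions $f_{a,n}\in J_N$ with
\begin{equation}\label{eq:lift}
a\conv b_n\leq b_{n+1}+f_{a,n},\qquad a\in F,\ n\geq0 .
\end{equation}

\begin{lem}\label{lem:chain}
The closure $N$ of the union of a chain $(N_i)$ of negligible subgroups is negligible.
\end{lem}

\begin{proof}
Write $P_i=P_{N_i}$. The functions $h-h\conv\delta_z$ with $z\in\bigcup N_i$ span a dense subspace of $J_N$. So $\norm[1]{P_if}\to0$ along the chain for every $f\in J_N$. By \eqref{eq:lift} and induction, $(P_iF)^{[n]}\leq P_ib_n+d_{i,n}$ for $n\geq1$, where
\[
d_{i,0}=0,\qquad d_{i,n+1}=\sum_{a\in F}|P_if_{a,n}|+P_i(F^{[1]})\conv d_{i,n}.
\]
For fixed $n$ we have $\norm[1]{d_{i,n}}\to0$. Since
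\[
\gamma(F)^n=\gamma(P_iF)^n\leq\norm[1]{b_n}+\norm[1]{d_{i,n}},
\]
it follows that $\gamma(F)^n\leq\norm[1]{b_n}=\norm[1]{(P_NF)^{[n]}}$ for all $n\geq1$.
\end{proof}

Let $\eta_1,\eta_2,\dots$ be non-zero finite positive measures on $G$. Call $f\in L^1(G)$ \emph{small} for $(\eta_i)$ if for every $\eps>0$ there are $i_0$ and $d\in L^1_+$ with $\norm[1]{d}<\eps$ such that
\[
|f\conv v\conv\eta_i|\leq d\conv v\conv\eta_i\qquad\text{for all }v\in L^1_+,\ i\geq i_0 .
\]
The small functions form a closed linear subspace of $L^1(G)$.

\begin{lem}\label{lem:small}
If all elements of $J_N$ are small for $(\eta_i)$, then $N$ is negligible.
\end{lem}

\begin{proof}
We claim that for each $n$ there are $d\in L^1_+$ of arbitrarily small norm such that, for all large $i$,
\begin{equation}\label{eq:block}
M_F^n(v\conv\eta_i)\leq(b_n+d)\conv v\conv\eta_i\qquad\text{for all }v\in L^1_+ .
\end{equation}
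This is trivial for $n=0$. Suppose it holds for $n$, and let $d_a$ be functions given by the smallness of the $f_{a,n}$. By \eqref{eq:lift} it then holds for $n+1$, with $F^{[1]}\conv d+\sum_ad_a$ in place of $d$. This proves the claim.

Let $t>\gamma(P_NF)$. Choose $n\geq1$ with $\norm[1]{b_n}<t^n$, and then $d$ and $i$ in \eqref{eq:block} such that $b=b_n+d$ has norm less than $t^n$. For a non-zero $\varphi\in L^1_+$ put $v=\sum_{k\geq0}t^{-nk}b^{\conv k}\conv\varphi$ and $w=v\conv\eta_i$. Then $b\conv v\leq t^nv$, so $M_F^nw\leq t^nw$. Hence $u=\sum_{k=0}^{n-1}t^{-k}M_F^kw$ satisfies $M_Fu\leq tu$. Lemma \ref{lem:gamma} gives $\gamma(F)\leq t$.
\end{proof}

\begin{lem}\label{lem:FC}
If $G$ has a relatively compact conjugacy class other than $\{e\}$, then it has a non-trivial negligible subgroup.
\end{lem}

\begin{proof}
Let $\Omega$ be the closure of the class and $L$ the closed subgroup it generates. Then $L$ is normal and compactly generated. In a compactly generated group the elements with relatively compact conjugacy class form a closed subgroup \cite[Theorem 1.5]{Lo4}. So all classes of $L$ are relatively compact. By U\v{s}akov's theorem \cite[Theorem 2.3]{CM}, $L$ has a largest compact subgroup $K$, and $L/K\cong\RR^k\times\ZZ^l$.

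If $K\neq\{e\}$, put $N=K$ and $\ell=0$. Otherwise put $N=L$. In this case the action of $G$ by conjugation extends to a linear action on $\RR^{k+l}$, which preserves the compact spanning set $\Omega$. Let $\ell$ be the invariant norm whose unit ball is the convex hull of $\Omega\cup-\Omega$.

In both cases $G$ preserves the compact neighbourhood $\{\ell\leq1\}$ in $N$, and hence the Haar measure $dz$ of $N$. So the finite measures $d\eta_i=e^{-\ell(z)/i}dz$ are central in the measure algebra of $G$. For $z\in N$ we have $|\eta_i-\delta_z\conv\eta_i|\leq(e^{\ell(z)/i}-1)\eta_i$. Thus
\[
|(h-h\conv\delta_z)\conv v\conv\eta_i|=|h\conv(\eta_i-\delta_z\conv\eta_i)\conv v|\leq(e^{\ell(z)/i}-1)\,|h|\conv v\conv\eta_i ,
\]
and Lemma \ref{lem:small} applies.
\end{proof}

\begin{prop}\label{prop:hyper}
Every $FC^-$-hypercentral group has {\rm(PR)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:chain} there is a maximal negligible subgroup $N$. Then $G/N$ has no non-trivial negligible subgroup, so it is trivial by Lemma \ref{lem:FC}. The trivial group has (PR).
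\end{proof}

We turn to the converse. The elements $g_k$ in the next proof are switching elements in the sense of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, which are also the tool of \cite{Om}. The lemma could be deduced from \cite{Om} and Theorem \ref{thm:A}, but the direct proof is short.

\begin{lem}\label{lem:icc}
A non-trivial discrete group with {\rm(PR)} has a finite conjugacy class other than $\{e\}$.
\end{lem}

\begin{proof}
Suppose not. Then $G$ is infinite. Let $B\subset G$ be finite. If the map $(b,b')\mapsto bgb'$ is not injective on $B\times B$, then $g^{-1}xg=y$ for some $x\in B^{-1}B\setminus\{e\}$ and $y\in BB^{-1}$. So $g$ lies in one of finitely many cosets of centralisers, all of infinite index. By Neumann's lemma \cite{Ne} such cosets do not cover $G$.

Starting from a set $B_0$ with $16$ elements, we can therefore choose $g_k$ such that $B_{k+1}=B_kg_kB_k$ has $|B_k|^2$ elements. Apply (PR) with $\eps=1$ to the densities $\delta_s$, $s\in B_0$, and $\sum_{k\geq0}2^{-k-1}\delta_{g_k}$. The resulting $u$ satisfies $\delta_{g_k}\conv u\leq2^{k+2}u$. So $\delta_g\conv u\leq C_ku$ for all $g\in B_k$, where $C_0=2$ and $C_{k+1}=2^{k+2}C_k^2$. By induction $|B_k|/C_k=2^{k+3}$. Hence
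\[
1\geq\sum_{g\in B_k}u(gx)\geq2^{k+3}u(x)
\]
for all $x$ and $k$, which forces $u=0$.
\end{proof}

The following argument is classical in the theory of growth; compare \cite{Gu}.

\begin{lem}\label{lem:connected}
If $G$ has subexponential growth and $G_0\neq\{e\}$, then $G$ has a relatively compact conjugacy class other than $\{e\}$.
\end{lem}

\begin{proof}
The largest compact normal subgroup of $G_0$ is normal in $G$, so we may assume it trivial. Then $G_0$ is a non-compact Lie group \cite[Lemma 2.2]{CM}. Being amenable, it has a cocompact, hence non-trivial, solvable radical. The last non-trivial term of the closed derived series of the radical is normal in $G$. It is a vector group, since it contains no non-trivial torus. Let $E$ be a minimal non-zero $G$-invariant subspace of it, and let $\rho$ be the action of $G$ on $E$.

Suppose some $\rho(g)$ has an eigenvalue $z$ with $|z|\neq1$. Passing to a power of $g$ we may assume $|z|\geq3$. Choose a real linear $\varphi:E\to\CC$ with $\varphi\circ\rho(g)=z\varphi$, and $x\in E$ with $|\varphi(x)|=1$. The $2^n$ elements $\sum_{i=0}^{n-1}\epsilon_i\rho(g)^ix$, $\epsilon_i\in\{0,1\}$, are words of length at most $3n$ in $x,g,g^{-1}$. Their values under $\varphi$ differ pairwise by at least $1/2$. This contradicts subexponential growth.

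So the traces on $\rho(G)$ are bounded. As $\rho$ is irreducible, the linear span of $\rho(G)$ is a simple algebra, and the form $\operatorname{tr}(XY)$ is non-degenerate on it. Hence $\rho(G)$ is bounded, and all elements of $E$ have relatively compact classes.
\end{proof}

\begin{lem}\label{lem:td}
Let $G$ be compactly generated and totally disconnected, with {\rm(PR)}. Then $G$ has a compact open normal subgroup, or some closed subgroup of $G$ has a quotient in $\cS$.
\end{lem}

\begin{proof}
Let $\operatorname{Res}(G)$ be the intersection of the open normal subgroups. By \cite[Corollary 4.1]{CM}, the compactly generated, residually discrete group $G/\operatorname{Res}(G)$ has a compact open normal subgroup. The quotient by this subgroup is finitely generated, and it is FC-hypercentral by Lemma \ref{lem:icc}. So it is virtually nilpotent \cite{Mc}, and has a largest finite normal subgroup. Hence $G/\operatorname{Res}(G)$ has a largest compact normal subgroup. Its preimage $O(G)$ is an open characteristic subgroup of $G$, and $G/O(G)$ is virtually nilpotent.

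We show that $O=O(G)$ is compactly generated, by the argument of Milnor and Rosset \cite{Ro}. There is a finite subnormal series from $G$ to $O$ with finite or infinite cyclic factors. So it suffices to consider a compactly generated open subgroup $H$ and an open normal subgroup $L$ of $H$ with $H/L\cong\ZZ$, and to show that $L$ is compactly generated.

Let $t\in H$ generate $H/L$. There is a compact neighbourhood $Q$ of $e$ in $L$ such that the sets $t^iQt^{-i}$, $i\in\ZZ$, generate $L$. Let $L_n$ be generated by those with $0\leq i\leq n$. Suppose $L_n\neq L_{n-1}$ for all $n\geq1$, and choose $x_n\in t^nQt^{-n}\setminus L_{n-1}$. The $2^n$ products $x_n^{\epsilon_n}\cdots x_1^{\epsilon_1}$, $\epsilon_i\in\{0,1\}$, lie in distinct left cosets of the open subgroup $L_0$. They are words of length at most $3n$ in $Q\cup\{t^{\pm1}\}$, which contradicts Proposition \ref{prop:growth}. So $L_n=L_{n-1}$ for some $n$. Then $tL_{n-1}t^{-1}\subset L_{n-1}$, and $L_{n-1}$ contains $t^iQt^{-i}$ for all $i\geq0$. The same applies to $t^{-1}$, so $L$ is compactly generated.

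Thus $O$ satisfies the hypotheses of the lemma, and $O(O)$ is defined. It is open and normal in $G$, so it contains $\operatorname{Res}(G)$ and has finite index in $O$. Hence $O/\operatorname{Res}(O)$ is compact, and $O$ has no infinite discrete quotient. By \cite[Theorem A]{CM}, a compactly generated totally disconnected group without infinite discrete quotients is either compact or has a closed cocompact normal subgroup with a quotient in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In view of Propositions \ref{prop:hyper} and \ref{prop:growth}, only (i) and (ii) remain.

The hypothesis of (i) says that $G$ has an open, normal, almost connected subgroup. Like (PR), it passes to quotients. So it suffices to find a non-trivial relatively compact class in $G$ when $G\neq\{e\}$. If $G_0\neq\{e\}$, use Lemma \ref{lem:connected}. If $G_0=\{e\}$, then either $G$ has a non-trivial compact normal subgroup, or $G$ is discrete and Lemma \ref{lem:icc} applies.

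All subquotients of $G$ have subexponential growth. So Lemma \ref{lem:td}, applied to $G/G_0$, reduces (ii) to (i).
\end{proof}

\begin{rem}
Whether symmetry of $L^1(G)$ implies rigid symmetry is recorded as an open question in \cite{FL}. For discrete groups the answer is yes. A discrete group with symmetric $l^1(G)$ is FC-hypercentral by \cite{Om}, so Theorems \ref{thm:B} and \ref{thm:A} apply.
\end{rem}

\section{An Example of Symmetry}\label{sec:example}

For discrete groups, a non-trivial quotient without non-trivial finite conjugacy classes is exactly the obstruction to Wiener's lemma for $CD(G)$. The topological analogue of this statement is false.

\begin{thm}
There is a non-trivial, second countable, totally disconnected, metabelian locally compact group $G$ such that $CD(G)$ is inverse-closed, although $\{e\}$ is its only relatively compact conjugacy class.
\end{thm}

\begin{proof}
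All vector spaces and tensor products are over $\FF_2$. Write the field with $16$ elements as
\[
E=\FF_4\oplus\FF_2x\oplus\FF_2y,\qquad\text{and put}\quad H=\FF_4\oplus\FF_2x .
\]
Let $Z\subset E^\times$ be the subgroup of order $5$. Every $z\in Z\setminus\{1\}$ generates the field $E$. Therefore
\begin{equation}\label{eq:field}
\FF_4+z\FF_4=E\quad(z\in Z,\ z\neq1),\qquad\bigcap_{z\in Z}zH=\{0\}.
\end{equation}

Let $E_n=E^{\otimes n}$, $n\geq0$, and identify $E_n$ with $E_n\otimes x\subset E_{n+1}$. Then
\begin{equation}\label{eq:split}
E_{n+1}=(E_n\otimes\FF_4)\oplus E_n\oplus(E_n\otimes y).
\end{equation}
Consider the compact groups $U_n=\prod_{j\geq n}E_j\otimes\FF_4$ and the discrete groups $W_n=\bigoplus_{j\geq n}E_j\otimes y$. By \eqref{eq:split} the locally compact abelian group
\[
N=U_n\oplus E_n\oplus W_n
\]
does not depend on $n$. The $U_n$ form a basis of neighbourhoods of $0$, and the compact open subgroups $Q_n=U_n\oplus E_n$ increase to $N$.

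The group $\Gamma_n=Z^n$ acts continuously on $N$, by multiplication in the first $n$ tensor factors of each component. It preserves $U_n$ and $Q_n$. Since \eqref{eq:split} is $\Gamma_n$-equivariant, these actions combine to an action of the discrete abelian group $\Gamma=\bigcup_n\Gamma_n$. We put $G=N\rtimes\Gamma$.

If $\alpha\in\Gamma_{n+1}$ has last coordinate $z$, then
\[
\alpha U_n=U_{n+1}\oplus(E_n\otimes z\FF_4),\qquad\alpha Q_n=U_{n+1}\oplus(E_n\otimes zH).
\]
So \eqref{eq:field} gives
\begin{align}
U_n+\alpha U_n&=Q_{n+1}\qquad\text{for }\alpha\in\Gamma_{n+1}\setminus\Gamma_n,\label{eq:sum}\\
\bigcap_{\alpha\in\Gamma_{n+1}}\alpha Q_n&=U_{n+1}.\label{eq:cap}
\end{align}

We first look at the conjugacy classes. A relatively compact $\Gamma$-invariant subset of $N$ lies in $Q_n$ for all large $n$. By \eqref{eq:cap} it lies in $\bigcap_nU_n=\{0\}$. Now let $(p,\alpha)\in G$ have a relatively compact class. Conjugating by $N$ shows that the invariant set $(1-\alpha)N$ is relatively compact. So $\alpha$ acts trivially, and $\alpha=1$ by \eqref{eq:sum}. Then the orbit $\Gamma p$ is relatively compact, so $p=0$.

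Next we show that $N$ is negligible. We have
\begin{equation}\label{eq:absorb}
Q_n\subset U_n+\alpha Q_n\qquad\text{for all }\alpha\in\Gamma .
\end{equation}
This is clear for $\alpha\in\Gamma_n$. For $\alpha\in\Gamma_{k+1}\setminus\Gamma_k$ with $k\geq n$, the right hand side contains $U_k+\alpha U_k=Q_{k+1}$.

Let $\eta_i$ be the normalised Haar measure of $Q_i$. Let $q\in Q_n$, and let $h\in C_c(G)$ be right invariant under $U_n$. For each $g\in G$, \eqref{eq:absorb} allows us to write $q=u\,gq'g^{-1}$ with $u\in U_n$ and $q'\in Q_n$. So for $i\geq n$
\[
h\conv\delta_q\conv\delta_g\conv\eta_i=h\conv\delta_u\conv\delta_g\conv\delta_{q'}\conv\eta_i=h\conv\delta_g\conv\eta_i .
\]
Hence $(h-h\conv\delta_q)\conv v\conv\eta_i=0$ for all $v\in L^1_+$ and $i\geq n$. As $n$, $q$ and $h$ vary, the functions $h-h\conv\delta_q$ span a dense subspace of $J_N$. By Lemma \ref{lem:small}, $N$ is negligible.

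The quotient $G/N$ is abelian, so it has (PR) by Proposition \ref{prop:hyper}. Therefore $G$ has (PR), and $CD(G)$ is inverse-closed by Theorem \ref{thm:A}.
\end{proof}

\end{document}
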